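# Beyond the centerpoint range for $(\le k)$-facets

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $S$ be a set of $n$ points in general position in $\mathbb R^d$, let $t=n/(k+d)$, and let $C$ be a large absolute constant. We prove three results.

1. Some point lies in the convex hull of $m\ge C(d+1)$ random points of $S$ with probability at least $\exp(-(d+1)e^{-m/(C(d+1))})$. Thus $O(d\log d)$ points capture it with high probability, whereas a centerpoint may need order $d^2$.
2. For $\lfloor n/(d+1)\rfloor\le k<(n-d)/2$, the $(\le k)$-facets of $S$ wind at least $\binom{k+d}{d}\exp(-Cde^{-t/C})$ times around some point. This bound and the previous one are optimal up to the value of $C$ and a factor $2$.
3. For every $k<(n-d)/2$, the minimum number of $(\le k)$-facets is within a factor $\exp(Cde^{-t/C})$ of $(d+1)\binom{k+d}{d}$. This determines the minimum asymptotically for $k+d$ up to order $n/\log d$.

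## 1 Introduction

Let $S\subset\mathbb R^d$ consist of $n\ge d+1$ points in general position. A *$k$-facet* is an oriented $(d-1)$-simplex spanned by $S$ whose open positive side contains exactly $k$ points of $S$. We write $E_k(S)$ for the number of *$(\le k)$-facets*, that is, $j$-facets with $j\le k$.

In the plane, the bound $E_k\ge3\binom{k+2}{2}$ was stated by Edelsbrunner et al. [12]. It was proved by Ábrego and Fernández-Merchant [1] and by Lovász et al. [18], who applied it to the rectilinear crossing number of $K_n$. It was improved for $k\ge n/3$ in [3]. Aichholzer, García, Orden and Ramos [4] showed that in $\mathbb R^d$
$$E_k(S)\ge(d+1)\binom{k+d}{d}\qquad\text{for }k<\Bigl\lfloor\frac{n}{d+1}\Bigr\rfloor,\tag{1}$$
and that this is tight. King [16] later gave a lower bound for all $k<(n-d)/2$.

The range in (1) comes from the centerpoint theorem, and it shrinks like $1/d$. For smaller $k$, the $(\le k)$-facets wind around a centerpoint exactly $\binom{k+d}{d}$ times, the largest possible number. We ask what replaces the centerpoint beyond this range, and how far (1) remains close to the truth.

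Both questions reduce to random sampling. A centerpoint lies in the convex hull of $O(d^2)$ random points with probability at least $1/2$ [15]. The centerpoint constructed by Bukh, Matoušek and Nivasch [6, Section 3] needs that many. We show that a better point always exists, for which sampling behaves like collecting $d+1$ coupons.

Section 2 constructs this point. It also gives a polynomial-time algorithm for Tverberg partitions with $\Omega(n/(d\log d))$ parts. Section 3 derives the bound on winding numbers and shows that both results are tight. Section 4 treats the minimum of $E_k$.

Our starting point is the radial isotropic position of Forster [13] and Barthe [5]. Cherapanamjeri [7] used it to compute points of halfspace depth $\Omega(n/d)$. Lemma 2 adapts the symmetrization method for sampling subspaces of $L_1$ [22, 9], where the threshold $d\log d$ also appears. Below that threshold a typical sample may fail to span some directions, and the proof of Theorem 4 has to repair them.

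Throughout, $d\ge2$ unless stated otherwise, and
$$D=d+1,\qquad N_k=\binom{k+d}{d},\qquad t=\frac{n}{k+d}.$$
A point is *generic* if it lies on no hyperplane spanned by $S$.

## 2 A point captured by small samples

Let $\Phi_m(c)$ be the probability that $c$ lies in the convex hull of $m$ independent uniform draws from $S$.

**Definition 1.** A random vector $u\in\mathbb R^D$ with finitely many values is *$L$-isotropic* if $|u|\le1$ and $\mathbb E\,uu^T=I/L$.

Lift each $p\in S$ to $\hat p=(1,p)\in\mathbb R^D$. Any $D$ of these vectors are linearly independent. Forster's theorem [13] then gives an invertible matrix $A$ such that $u=A\hat p/|A\hat p|$ is $D$-isotropic when $p$ is uniform in $S$. The convex hull of a subset contains $c$ exactly when the cone of the corresponding vectors contains $A\hat c$.

In the next two lemmas, $s$ and $L$ are positive integers and $u_1,\dots,u_{sL}$ are independent copies of an $L$-isotropic vector $u$. Put
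$$z=sL\,\mathbb Eu,\qquad \Sigma=\sum_iu_iu_i^T .$$

**Lemma 2.** *Let $\Delta$ be the distance from $z$ to $\{\sum_i\lambda_iu_i:\text{all }\lambda_i\ge\frac12\}$. Then $\mathbb E\Delta\le51\sqrt L\,e^{-s/288}$.*

*Proof.* Write $f_a=\langle a,\cdot\rangle$. By duality for cones, $\Delta$ is the maximum of $\langle a,z-\frac12\sum u_i\rangle$ over all $|a|\le1$ with $f_a(u_i)\le0$ for every $i$. Put
$$\varphi(x)=x+\frac{|x|}2,\qquad b(a)=\frac{sL}{2}\,\mathbb E|f_a(u)|.$$
Since $\varphi(x)=x/2$ for $x\le0$,
$$\Delta\le\sup_{|a|\le1}\Bigl[sL\,\mathbb E\varphi(f_a(u))-\sum_i\varphi(f_a(u_i))-b(a)\Bigr].$$
Symmetrizing with independent random signs $\sigma_i$ gives
$$\mathbb E\Delta\le\mathbb E\sup_{|a|\le1}\Bigl[\sum_i2\sigma_i\varphi(f_a(u_i))-b(a)\Bigr].$$

The function $2\varphi$ is $3$-Lipschitz. Hence, for bounded functions $g,f$ on any set,
$$\sup(g+2\varphi(f))+\sup(g-2\varphi(f))\le\sup(g+3f)+\sup(g-3f),$$
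as one sees by writing each side as a supremum over pairs. Apply this to one sign at a time. With $\xi=\sum\sigma_iu_i$, we get
$$\mathbb E\Delta\le\mathbb E\sup_{|a|\le1}\bigl[3\langle a,\xi\rangle-b(a)\bigr].$$

Isotropy gives $\langle a,\xi\rangle=L\,\mathbb E_u[f_a(u)\langle u,\xi\rangle]$ and $\mathbb E_uf_a(u)^2\le1/L$. By Cauchy–Schwarz,
$$3\langle a,\xi\rangle-b(a)\le3L\,\mathbb E_u\Bigl[|f_a(u)|\bigl(|\langle u,\xi\rangle|-\tfrac s6\bigr)_+\Bigr]\le3\sqrt L\Bigl(\mathbb E_u\bigl(|\langle u,\xi\rangle|-\tfrac s6\bigr)_+^2\Bigr)^{1/2}.$$

For fixed $u$, the variable $X=\langle u,\xi\rangle$ is a sum of $sL$ independent symmetric terms. Each is bounded by $1$ and has variance at most $1/L$. So $\mathbb Ee^{\theta X}\le e^{s\theta^2}$ for $|\theta|\le1$. Taking $\theta=1/12$ and using $x_+^2\le\theta^{-2}e^{\theta x}$, we obtain
$$\mathbb E\bigl(|X|-\tfrac s6\bigr)_+^2\le288\,e^{-s/144}.$$
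Jensen's inequality completes the proof. $\square$

The next estimate follows the method of Ahlswede and Winter [2].

**Lemma 3.** *The expected number of eigenvalues of $\Sigma$ smaller than $1$ is at most $eDe^{-s/2}$.*

*Proof.* Since $|u|\le1$, we have $e^{-uu^T}\preceq I-\frac12uu^T$. The Golden–Thompson inequality gives, for symmetric $B$,
$$\mathbb E\operatorname{tr}e^{-B-uu^T}\le\Bigl(1-\frac1{2L}\Bigr)\operatorname{tr}e^{-B}.$$
Therefore $\mathbb E\operatorname{tr}e^{-\Sigma}\le De^{-s/2}$. Each eigenvalue below $1$ contributes at least $1/e$ to this trace. $\square$

**Theorem 4.** *There is an absolute constant $C_0\ge1$ such that, for every $S$ and every $m\ge C_0D$, some generic point $c$ satisfies*
$$\Phi_m(c)\ge\exp\bigl(-De^{-m/(C_0D)}\bigr).$$

*Proof.* Take $u$ from Forster's theorem, so that $L=D$. Let $s=\lfloor m/D\rfloor-1$ and $\varepsilon=e^{-s/1000}$. By choosing $C_0$ large we may assume that $s$ is large.

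Let $g$ be a standard Gaussian vector in $\mathbb R^D$, independent of the sample. We bound the probability that
$$y=2z/\varepsilon+g$$
lies in the cone $\mathcal K$ generated by the $m$ sampled vectors.

*The first $sD$ draws.* Let $W$ be spanned by the eigenvectors of $\Sigma$ with eigenvalue below $1$, and let $j=\dim W$. By Lemmas 2 and 3 and Markov's inequality, with probability at least $1-\varepsilon$ we have
$$\Delta\le\varepsilon^2\sqrt D\quad\text{and}\quad j\le\varepsilon^2D.$$
Fix such an outcome. Then
$$2z/\varepsilon+R=\sum_i\lambda_iu_i,\qquad\text{with }\lambda_i\ge1/\varepsilon\text{ and }|R|\le2\varepsilon\sqrt D .$$

Write $\Sigma^{-1}$ for the inverse of $\Sigma$ on $W^\perp$, and consider the symmetric set
$$Z=\{w\in W^\perp:\ |\langle\Sigma^{-1}w,u_i\rangle|\le1/\varepsilon\text{ for all }i\}.$$
For $w\in W^\perp$ we have $w=\sum_i\langle\Sigma^{-1}w,u_i\rangle u_i$. Hence $2z/\varepsilon+R+Z\subset\mathcal K$.

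Let $\gamma$ be the standard Gaussian measure on $W^\perp$. Under $\gamma$, the variables $\langle\Sigma^{-1}w,u_i\rangle$ have variances $\tau_i\le1$, and $\sum\tau_i=\operatorname{tr}\Sigma^{-1}\le D$. Šidák's lemma [20] says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Together with Chebyshev's inequality, it gives
$$\gamma(Z)\ge\prod_i(1-\varepsilon^2\tau_i)\ge e^{-2\varepsilon^2D}.$$

*The missing directions.* Let $y_1,\dots,y_j$ be the next $j$ draws. Let $J\le1$ be the absolute determinant of their projections to $W$. The vector $y$ lies in $\mathcal K$ whenever $g=x_\theta+w$, where
$$x_\theta=R+\sum_l\theta_ly_l,\qquad\theta\in[0,1]^j,\quad w\in Z .$$
The map $(\theta,w)\mapsto x_\theta+w$ is affine with Jacobian $J$.

The symmetry of $Z$ gives
$$\int_Ze^{-|x+w|^2/2}dw\ge e^{-|x|^2/2}\int_Ze^{-|w|^2/2}dw.$$
Also, the average of $|x_\theta|^2/2$ over $\theta$ is at most $|R|^2+\frac14|\sum y_l|^2+\frac j{12}$. Using Jensen's inequality and $J\ge J^2$, we find
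$$\Pr_g(y\in\mathcal K)\ge J^2(2\pi)^{-j/2}\exp\Bigl(-6\varepsilon^2D-\frac j{12}-\frac14\Bigl|\sum_ly_l\Bigr|^2\Bigr).\tag{2}$$

We average (2) by volume sampling, as in [10]. Let $\Pi_l$ be the orthogonal projection onto the part of $W$ orthogonal to $y_1,\dots,y_{l-1}$. Then $J^2=\prod_l|\Pi_ly_l|^2$. As long as the earlier factors are nonzero, $\Pi_l$ has rank $r_l=j-l+1$, and $\mathbb E|\Pi_lu|^2=r_l/D$.

So $J^2D^j/j!$ is a probability density. Under it, $y_l$ has conditional density $(D/r_l)|\Pi_lu|^2$ with respect to the law of $u$. For a unit vector $a$, Cauchy–Schwarz and $|\Pi_lu|\le1$ give
$$\frac D{r_l}\,\mathbb E\bigl[|\Pi_lu|^2\langle a,u\rangle\bigr]\le\frac D{r_l}\sqrt{\frac{r_l}{D}}\sqrt{\frac1D}=r_l^{-1/2}.$$
Thus the conditional means of the $y_l$ have a sum of norm at most $2\sqrt j$. The remaining martingale has second moment at most $j$. It follows that $\mathbb E|\sum y_l|^2\le9j$ under this density.

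By Jensen's inequality, the average of (2) is at least
$$\frac{j!}{D^j}(2\pi)^{-j/2}e^{-7j/3-6\varepsilon^2D}\ \ge\ \Bigl(\frac{j}{80D}\Bigr)^je^{-6\varepsilon^2D}\ \ge\ e^{-\varepsilon D}.$$
The last step uses $j\le\varepsilon^2D$ and the smallness of $\varepsilon$. For $j=0$ the power is read as $1$.

*Fixing the point.* Altogether,
$$\Pr(y\in\mathcal K)\ge(1-\varepsilon)e^{-\varepsilon D}\ge e^{-3\varepsilon D}.$$
The same bound holds, over the sample alone, for a set of values of $y$ of positive measure. Choose such a $y$ outside all hyperplanes spanned by the vectors $A\hat p$. It lies in their cone, so it is a positive multiple of $A\hat c$ for a generic point $c$. Finally, $3\varepsilon\le e^{-m/(C_0D)}$ when $C_0$ is large. $\square$

For samples of size $d\log d$ the repair step is unnecessary, and the point is explicit. A *Tverberg partition* is a partition whose parts have convex hulls with a common point. The best polynomial-time guarantee we know of has order $n/d^2$ parts, obtained by removing simplices around the point of [7]; see also [14].

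**Corollary 5.** *For rational $S$, a Tverberg partition with $\Omega(n/(d\log d))$ parts can be found in randomized time polynomial in $d$ and the input size.*

*Proof.* The algorithm of [11] finds, in polynomial time, an invertible $A$ for which the unit vectors $A\hat p/|A\hat p|$ have second moment matrix at least $I/(2D)$. Choose rationals $\alpha_p$ with $\frac12\le\alpha_p|A\hat p|\le1$. Then $w=\alpha_pA\hat p$ satisfies $M=\mathbb Eww^T\succeq I/(8D)$. So $u=(8DM)^{-1/2}w$ is $8D$-isotropic, and its mean represents
$$c=\frac{\sum_p\alpha_p\,p}{\sum_p\alpha_p}.$$

Apply Lemmas 2 and 3 with $L=8D$ and $s$ a large multiple of $\log D$. With probability at least $3/4$ we have $\Delta\le\frac12$ and $\Sigma\succeq I$. Then $z=\sum\lambda_iu_i+R$ with $\lambda_i\ge\frac12$ and $|R|\le\frac12$. Substituting $R=\sum\langle\Sigma^{-1}R,u_i\rangle u_i$ leaves all coefficients nonnegative. Hence $\Phi_{sL}(c)\ge3/4$.

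Split $S$ at random into blocks of size $sL$ and a remainder. A block can be coupled so as to contain $sL$ independent draws. With probability at least $1/2$, the convex hulls of at least half of the blocks therefore contain $c$. Linear programming identifies these blocks, and all other points are added to one of them. If $n<sL$, use a single part. $\square$

## 3 Winding numbers of $(\le k)$-facets

Fix a generic point $c$ and a ray from $c$ that meets no simplex of dimension below $d-1$ spanned by $S$. Count an oriented simplex as $+1$ if the ray crosses it towards its positive side, and as $-1$ if the ray crosses it the other way. The *winding number* $w_k(c)$ is the total over all $(\le k)$-facets. In particular, the ray crosses at least $w_k(c)$ of them.

Let $\Psi_p(c)$ be the probability that $c\in\operatorname{conv}Y$, where $Y$ contains each point of $S$ independently with probability $p$. The distinct points among $m$ draws form an initial segment of a random ordering of $S$. Consequently
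$$\Psi_p(c)\ge\Phi_m(c)\,\Pr(\operatorname{Bin}(n,p)\ge m).\tag{3}$$

The next lemma collects known facts. It combines the sampling identity of Clarkson and Shor [8] with the interpretation of winding numbers due to Lee [17] and Welzl [23].

**Lemma 6.** *The numbers $w_k(c)$ do not depend on the ray. The ratios $\phi_k=w_k(c)/N_k$ lie in $[0,1]$ and are nonincreasing in $k$. The numbers $w_k(c)$ are nondecreasing for $k<(n-d)/2$. Moreover,*
$$\phi_k\Pr(\operatorname{Bin}(k+D,p)\ge D)\ \le\ \Psi_p(c)\ \le\ \phi_k+\Pr(\operatorname{Bin}(k+d,p)\ge D).\tag{4}$$

*Proof.* Put $q=1-p$. With probability $p^dq^j$, a given $j$-facet has all its vertices in $Y$ and no point of $Y$ on its positive side. The signed number of such simplices crossed by the ray is $1$ if $c\in\operatorname{conv}Y$, and $0$ otherwise. With $w_{-1}=0$, this gives
$$\Psi_p(c)=p^d\sum_j(w_j-w_{j-1})q^j=p^{D}\sum_jw_jq^j.\tag{5}$$
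So the $w_j$ do not depend on the ray. They all vanish if $c\notin\operatorname{conv}S$.

Suppose that $c\in\operatorname{conv}S$. By Gale duality, the sets $T$ with $c\in\operatorname{conv}(S\setminus T)$ are the proper faces of a simplicial $(n-D)$-polytope with at most $n$ vertices. Summing $q^{|T|}p^{n-|T|}$ over them and comparing with (5) shows that $(w_j)$ is its $h$-vector.

McMullen's inequality [19] gives $(j+1)w_{j+1}\le(j+D)w_j$. So $\phi_j$ is nonincreasing, starting from $\phi_0=1$. The $h$-vector is nonnegative, and by Stanley's theorem [21] it is nondecreasing up to its middle.

Finally, $p^DN_jq^j$ is the distribution of the number $K$ of failures before the $D$-th success in independent trials. Thus (5) reads $\Psi_p(c)=\mathbb E\phi_K$. This lies between $\phi_k\Pr(K\le k)$ and $\phi_k+\Pr(K<k)$, which is (4). $\square$

**Theorem 7.** *There is an absolute constant $C$ such that, for every $S$ and $\lfloor n/D\rfloor\le k<(n-d)/2$, some generic point $c$ satisfies*
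$$w_k(c)\ge\binom{k+d}{d}\exp\bigl(-Cde^{-t/C}\bigr).$$

*Proof.* Put $t_0=64C_0$. First consider any $k\ge0$ with $t\ge t_0$. Take
$$p=\frac{D}{8(k+d)},\qquad m=\Bigl\lfloor\frac{tD}{16}\Bigr\rfloor .$$
The last probability in (4) is at most $(e/8)^D\le e^{-D}$. Chernoff's bound gives $\Pr(\operatorname{Bin}(n,p)<m)\le e^{-tD/64}\le e^{-D}$.

Let $x=De^{-t/(32C_0)}$, so that $x\le D/4$. By (3) and (4), the point of Theorem 4 satisfies
$$\phi_k\ge e^{-x}-2e^{-D}\ge\exp\bigl(-x-4e^{-3D/4}\bigr)\ge e^{-D}.\tag{6}$$
In the range of the theorem we have $t<D$. So (6) proves the claim when $t\ge t_0$.

Now let $t<t_0$, and put $k_0=\max(0,\lfloor n/t_0\rfloor-d)$. Then $k_0\le k$ and $k_0+d\ge n/(2t_0)$. Some generic $c$ has $w_{k_0}(c)\ge e^{-D}N_{k_0}$. This follows from (6) if $k_0>0$, and any generic point of $\operatorname{conv}S$ works if $k_0=0$.

We have $N_{k_0}\ge((k_0+d)/d)^d$ and $N_k\le(en/d)^d$. By Lemma 6,
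$$w_k(c)\ge w_{k_0}(c)\ge e^{-D}(2et_0)^{-d}N_k .$$
This is the required bound for a sufficiently large $C$. $\square$

The stretched sets of Bukh, Matoušek and Nivasch show that Theorems 4 and 7 have the right form.

**Theorem 8.** *There are $n$-point sets for which every generic $c$ satisfies*
$$\Phi_m(c)\le2\bigl(1-e^{-m/D}\bigr)^D+o(1),\qquad \frac{w_k(c)}{N_k}\le2\bigl(1-e^{-t}\bigr)^D+o(1).$$
*Here $n\to\infty$ with $d$ and $m$ fixed, and with $t$ tending to a fixed value.*

*Proof.* The sets of [6, Section 2] have the following property. For each $c$, after discarding at most $2d$ points, the others split into $D$ classes. Every $d$-simplex on the remaining points that contains $c$ has a vertex in each class.

By Carathéodory's theorem and the concavity of $\log(1-(1-p)^x)$ in $x$,
$$\Psi_p(c)\le\bigl(1-(1-p)^{n/D}\bigr)^D+2dp .$$
Use (3) with $p=m/n$, and the left side of (4) with $p=D/(k+D)$. In both cases the binomial probability is at least $1/2$, since an integer mean of a binomial distribution is also a median. $\square$

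Both main terms in Theorem 8 tend to $0$ with $d$ if $m/D$ and $t$ are at most $(1-\delta)\log d$, for a fixed $\delta>0$. So the number of draws needed to capture a point has order $d\log d$ in the worst case. Likewise, for $n$ large, nearly maximal winding numbers can be guaranteed for $k$ up to order $n/\log d$ and no further.

## 4 Tightness of the lower bound in $\mathbb R^d$

We first need (1) without its restriction on $k$, as anticipated in [4]. The proof projects from a hull vertex, as do the arguments in [4, 16].

**Lemma 9.** *For $d\ge1$ and $0\le k<(n-d)/2$, we have $E_k(S)\ge(d+1)\binom{k+d}{d}$.*

*Proof.* We use induction on $d$ and $k$; the case $d=1$ is clear. Let $v$ be a vertex of $\operatorname{conv}S$. Projecting from $v$ shows that the number $F$ of $(\le k)$-facets containing $v$ is at least $d\binom{k+d-1}{d-1}$. The $(\le k-1)$-facets of $S\setminus\{v\}$ supply at least $(d+1)\binom{k+d-1}{d}$ more.

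Take one of the $F$ facets, say $\rho\cup\{v\}$. Rotate its hyperplane through a half-turn about $\rho$, keeping $v$ on the negative side. The number of points on the positive side goes from at most $k$ to more than $k$. So the hyperplane passes a $k$-facet that contains $\rho$ and has $v$ on its negative side.

Such a facet has not been counted yet. It arises at most $d$ times, once for each choice of $\rho$, because only one orientation of $\rho\cup\{v\}$ can be an $(\le k)$-facet. Adding these $F/d$ facets and applying Pascal's rule gives the bound. $\square$

The extremal sets for (1) consist of $D$ arms. For larger $k$ we must also control simplices with several vertices on one arm. We perturb the arms along the moment curve, so that any such simplex leaves about half of the arms it misses on each side.

Let $\ell=\lfloor n/D\rfloor$, and choose $\ell_0,\dots,\ell_d\in\{\ell,\ell+1\}$ with sum $n$. Choose distinct numbers $b_{j,i}\in(j+1,j+2)$. Write $\mu(x)=(1,x,\dots,x^d)$. For small $\delta>0$, the arm $A_j$ consists of the vectors
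$$v_{j,i}=(-1)^j\mu(-j)+\delta^{\ell_j-i}\mu(b_{j,i}),\qquad0\le i<\ell_j .$$

Linear functionals on $\mathbb R^D$ correspond to polynomials of degree at most $d$. The polynomial with value $(-1)^j$ at each $-j$ is positive on all the vectors. After rescaling, they therefore form a point set $S_0\subset\mathbb R^d$.

**Theorem 10.** *There is an absolute constant $C$ such that, for sufficiently small $\delta$, the set $S_0$ is in general position and*
$$E_k(S_0)\le(d+1)\binom{k+d}{d}\exp\bigl(Cde^{-t/C}\bigr)\qquad\text{for all }0\le k<(n-d)/2 .$$

*Proof.* Let $\tau$ be a set of at most $D$ of the vectors. In each arm met by $\tau$, call its vector of least index *first* and the others *extra*. Subtract the first vector from each extra vector $v_{j,i}$ of the same arm, and divide by $\delta^{\ell_j-i}$.

As $\delta\to0$, the modified extra vectors tend to $\mu(b_{j,i})$, and the first vectors tend to $\pm\mu(-j)$. These limits are linearly independent, which proves general position.

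Now let $|\tau|=d$, and suppose that $\tau$ has $\nu$ extra vectors. The set $M$ of indices of the arms it misses has size $\nu+1$. The oriented hyperplane of $\tau$ converges to a polynomial $f$ with $d$ simple zeros. They are the points $-j$ with $j\notin M$ and the parameters $b_{j,i}$ of the extra vectors. For small $\delta$ this has two consequences.

**(a)** An arm $A_j$ with $j\in M$ lies on the side given by the sign of $(-1)^jf(-j)$. For consecutive elements $j<j'$ of $M$, there are $j'-j-1$ zeros between $-j'$ and $-j$. So the missed arms lie alternately on the two sides. At least $\lceil\nu/2\rceil$ of them are on the positive side.

**(b)** Suppose that $\tau$ meets $A_j$ only in $v_{j,i}$. Then $f$ has a constant sign $\eta_j$ on $(j+1,j+2)$. Evaluating the hyperplane on $v_{j,i'}-v_{j,i}$ shows that $v_{j,i'}$ is on the side $\eta_j\operatorname{sgn}(i'-i)$. Thus $A_j$ contributes either $i$ or $\ell_j-1-i$ points to the positive side. Which formula applies depends only on $M$, the extra vectors and the orientation.

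If $t<32$, the trivial bound $E_k\le2\binom nd\le2(et)^dN_k$ suffices. Assume that $t\ge32$.

Fix $M$, the orientation, and the $r\le2\nu$ vectors of $\tau$ on arms met more than once. Suppose that $h$ missed arms are on the positive side. By (b), the number of ways to complete these data to an $(\le k)$-facet is at most
$$\binom{k-h\ell+d-r}{d-r}.$$

A completion requires $h\ell\le k$. Since $\ell\ge n/(2D)$, property (a) then gives $r\le4k/\ell\le16d/t\le d/2$. With $\beta=d/(k+d)$, it follows that
$$\binom{k-h\ell+d-r}{d-r}\le N_k\,\beta^r\Bigl(\frac{k}{k+d-r}\Bigr)^{h\ell}\le N_k\,\beta^re^{-th/8}.\tag{7}$$

For $\nu=0$ there are $D$ choices of $M$. The two orientations have $h=0$ and $h=1$. These facets number at most $DN_k(1+e^{-t/8})$.

For $\nu\ge1$ there are $\binom D{\nu+1}$ choices of $M$, two orientations, and at most $n^\nu/\nu!$ sets of extra vectors. The first vectors of their arms can be chosen in at most $(\ell+1)^{r-\nu}$ ways. We have $n\beta\le tD$, $(\ell+1)\beta\le2t$ and $h\ge\nu/2$. By (7), these facets number at most
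$$2\binom{D}{\nu+1}\frac{(tD)^\nu}{\nu!}(2t)^\nu e^{-t\nu/16}N_k\ \le\ 2DN_k\frac{x^{2\nu}}{\nu!^2},\qquad x=\sqrt2\,Dte^{-t/32}.$$

Summing over $\nu$ gives
$$E_k(S_0)\le DN_k\bigl(1+e^{-t/8}+2(e^{2x}-1)\bigr)\le DN_k\exp\bigl(e^{-t/8}+4x\bigr),$$
and the theorem follows. $\square$

Combining Lemma 9 and Theorem 10, we obtain the following.

**Corollary 11.** *Let $d\to\infty$, and let $C'$ be a sufficiently large absolute constant. The minimum of $E_k(S)$ over $n$-point sets in general position in $\mathbb R^d$ equals*

* *$(1+o(1))(d+1)\binom{k+d}{d}$ if $k+d\le n/(C'\log d)$;*
* *$e^{o(d)}\binom{k+d}{d}$ if $k+d=o(n)$.*

## 5 Conclusions and open problems

The limit $k<n/(d+1)$ is needed for the exact statements in [4], but not for their asymptotic versions. For both the winding numbers and the minimum of $E_k$, the error is governed by $de^{-\Theta(t)}$ or a smaller quantity. It is negligible until $k$ has order $n/\log d$.

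For sampling and for winding numbers, Theorem 8 shows that this description is tight up to constants. We have not found the best constants. In particular, we do not know whether $(1+o(1))d\log d$ draws always suffice to capture some point.

For $E_k$ itself we fall short of tight bounds for every $k$. We do not determine the exact minimum beyond $n/(d+1)$. We also have no lower bound matching the exponential factor in Theorem 10 when $k$ is a fixed fraction of $n$. We expect that factor to be necessary.

**Conjecture 12.** *There is an absolute constant $C$ such that, for $d\le k<(n-d)/2$, every set of $n$ points in general position in $\mathbb R^d$ satisfies*
$$E_k(S)\ge\binom{k+d}{d}\exp\bigl(C^{-1}de^{-Ct}\bigr).$$

## References

[1] B. M. Ábrego, S. Fernández-Merchant. A lower bound for the rectilinear crossing number. *Graphs Combin.* 21 (2005).

[2] R. Ahlswede, A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48 (2002).

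[3] O. Aichholzer, J. García, D. Orden, P. Ramos. New lower bounds for the number of $(\le k)$-edges and the rectilinear crossing number of $K_n$. *Discrete Comput. Geom.* 38 (2007).

[4] O. Aichholzer, J. García, D. Orden, P. Ramos. New results on lower bounds for the number of $(\le k)$-facets. *European J. Combin.* 30 (2009).

[5] F. Barthe. On a reverse form of the Brascamp–Lieb inequality. *Invent. Math.* 134 (1998).

[6] B. Bukh, J. Matoušek, G. Nivasch. Stabbing simplices by points and flats. *Discrete Comput. Geom.* 43 (2010).

[7] Y. Cherapanamjeri. Computing approximate centerpoints in polynomial time. *FOCS* 2024.

[8] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).

[9] M. B. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. *STOC* 2015.

[10] A. Deshpande, L. Rademacher, S. Vempala, G. Wang. Matrix approximation and projective clustering via volume sampling. *Theory Comput.* 2 (2006).

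[11] I. Diakonikolas, C. Tzamos, D. M. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. *STOC* 2023.

[12] H. Edelsbrunner, N. Hasan, R. Seidel, X. J. Shen. Circles through two points that always enclose many points. *Geom. Dedicata* 32 (1989).

[13] J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *J. Comput. System Sci.* 65 (2002).

[14] S. Har-Peled, T. Zhou. Improved approximation algorithms for Tverberg partitions. *ESA* 2021.

[15] S. Hayakawa, T. Lyons, H. Oberhauser. Estimating the probability that a given vector is in the convex hull of a random sample. *Probab. Theory Related Fields* 185 (2023).

[16] J. King. Generating $k$-facets by induction on the dimension. arXiv:1112.1562.

[17] C. W. Lee. Winding numbers and the generalized lower-bound conjecture. *DIMACS Ser. Discrete Math. Theoret. Comput. Sci.* 6 (1991).

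[18] L. Lovász, K. Vesztergombi, U. Wagner, E. Welzl. Convex quadrilaterals and $k$-sets. *Contemp. Math.* 342 (2004).

[19] P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17 (1970).

[20] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62 (1967).

[21] R. P. Stanley. The number of faces of a simplicial convex polytope. *Adv. Math.* 35 (1980).

[22] M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.* 108 (1990).

[23] E. Welzl. Entering and leaving $j$-facets. *Discrete Comput. Geom.* 25 (2001).
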